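\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rmk}{Remark}
\newtheorem{open}{Open problem}

\title{Optimal cyclic locally repairable codes of distance $3$ and $4$\\ via a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally repairable code is called {\it optimal} when it meets the Singleton-type bound. Luo, Xing and Yuan \cite{LXY19} discovered that, over a fixed alphabet, there are arbitrarily long optimal cyclic codes of distance $3$ and $4$. For distance $4$, their proof and the later one of Fang and Fu \cite{FF20} work in the splitting field of $x^n-1$ and go through three cases and several determinants.

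In this paper, we prove the whole theorem by one short argument inside the code alphabet. Division by the binomial factor $x^m-\alpha$ of the generator polynomial gives the repair equations. The same equations force a codeword of weight at most $3$ to have the form $x^if(x^m)$, and one Vandermonde system rules this out. The argument also applies under weaker conditions on the length.
\end{abstract}

\section{Introduction}
In a distributed storage system, one wants to rebuild a lost symbol from a few surviving ones. A code in which $r$ other symbols always suffice is a locally repairable code with {\it locality} $r$ (see Section \ref{subsec:lrc}). Gopalan, Huang, Simitci and Yekhanin \cite{GHSY12} showed that a linear code with length $n$, dimension $k$, minimum distance $d$ and locality $r$ satisfies the Singleton-type bound
\begin{equation}\label{eq:singleton}
d\le n-k-\left\lceil \frac kr\right\rceil+2.
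\end{equation}
The code is called optimal if \eqref{eq:singleton} is an equality.

\subsection{Known results}
Tamo and Barg \cite{TB14} found optimal $q$-ary codes of length up to $q$ inside Reed-Solomon codes. Cyclic versions, of length dividing $q-1$, were studied by Tamo, Barg, Goparaju and Calderbank \cite{TBGC15}. Luo, Xing and Yuan \cite{LXY19} then showed that, for $d=3$ and $d=4$, the alphabet puts no limit on the length of an optimal cyclic code. This is Theorem \ref{thm:main} below.

We know two proofs of this theorem. The original one \cite{LXY19} obtains locality from the dual code and the transitivity of the automorphism group. It obtains distance $4$ from three determinants over the splitting field of $x^n-1$, with an analysis of three cases. Fang and Fu \cite{FF20} extended the theorem to $(r,\delta)$-locality. Their proof takes character sums over the splitting field, distinguishes three cases according to how many exponents of a codeword are multiples of the number of repair groups, and evaluates a determinant in each case. Further families of unbounded length were given in \cite{SZW19,TZ}; we have not been able to consult the proofs in these two papers.

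If the code need not be cyclic, a short argument is available. Guruswami, Xing and Yuan \cite[Section 4]{GXY19} use a parity-check matrix with disjoint local checks and the same Vandermonde block under each of them. They observe that three dependent columns would have to lie in one block. (A Vandermonde-type construction of distance $4$ also appears in an early version of \cite{HXS16}.) This does not yield Theorem \ref{thm:main}, as these codes are not shown to be cyclic. It is also proved in \cite{GXY19} that the length of an optimal code is bounded once $q$, $r$ and $d\ge5$ are fixed.

\subsection{Our result}
We give a simpler proof of the following theorem.

\begin{theorem}[Luo, Xing and Yuan \cite{LXY19}]\label{thm:main}
Let $q$ be a prime power and let $n,r$ be positive integers such that $\gcd(n,q)=1$ and $r+1$ divides $\gcd(n,q-1)$. Put $m=\frac n{r+1}$.
\begin{itemize}
\item[{\rm (i)}] If $r\ge2$, then an optimal cyclic $[n,n-m-1,3]$ code with locality $r$ exists over $\F_q$.
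\item[{\rm (ii)}] If $r\ge3$ and $\gcd(m,r+1)$ divides $2$, then an optimal cyclic $[n,n-m-2,4]$ code with locality $r$ exists over $\F_q$.
\end{itemize}
\end{theorem}

The proof treats both parts together and never leaves $\F_q$. It needs no dual code, no character sum and no case analysis of the support. Locality and the lower bound on the distance come from one polynomial division. Cyclicity and the upper bound on the distance come from one chain of divisors of $x^n-1$, so even \eqref{eq:singleton} serves only to define optimality.

\begin{rmk}
The generator polynomials are those of \cite{LXY19}. That a coset of roots of unity among the zeros gives locality is known from \cite{GC14,TBGC15}. The idea of confining a light codeword to one repair group and then using a Vandermonde matrix is that of \cite{GXY19}, and the case analyses of \cite{LXY19,FF20} also end in a single repair group. Our contribution is to see that, for these cyclic codes, the confinement can be read off from the remainder modulo $x^m-\alpha$, and that the rest of the theorem then follows in a few lines.
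\end{rmk}

\subsection{Open problems}
Theorem \ref{thm:more} below weakens the conditions on the length in part (ii). We leave the complete classification untouched.
\begin{open}
For which triples $(q,n,r)$ does an optimal $q$-ary cyclic code of length $n$, locality $r$ and distance $4$ exist?
\end{open}

\subsection{Organization of the paper}
Section 2 recalls the definitions and proves the standard facts that we use. Section 3 proves Theorem \ref{thm:main} and ends with the additional lengths that the same proof provides.

\section{Preliminaries}
Coordinates are numbered $0,1,\dots,n-1$, and all codes are linear over $\F_q$.

\subsection{Locally repairable codes}\label{subsec:lrc}
\begin{defn}
A code $C\subseteq\F_q^n$ has locality $r$ if, for each position $j$, there is a set of at most $r$ other positions such that two codewords agreeing on this set also agree at $j$.
\end{defn}
Thus $C$ has locality $r$ if every position has a nonzero coefficient in some parity check that involves at most $r+1$ positions.

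\subsection{Cyclic codes}
We write a vector $(c_0,\dots,c_{n-1})$ as the polynomial $c(x)=\sum_jc_jx^j$, so that its weight is the number of nonzero terms. For a divisor $g(x)$ of $x^n-1$, let $\langle g\rangle$ be the set of multiples of $g(x)$ of degree less than $n$. This is a code of dimension $n-\deg g$. It is cyclic because the cyclic shift of $c(x)$ is $xc(x)-c_{n-1}(x^n-1)$.

The next lemma is the classical BCH argument, for length $r+1$.

\begin{lemma}\label{lem:vdm}
Let $\alpha\in\F_q^*$ have order $r+1$. A nonzero polynomial $f(y)\in\F_q[y]$ of degree at most $r$ that vanishes at $1,\alpha,\dots,\alpha^{w-1}$ has weight greater than $w$.
\end{lemma}
\begin{proof}
Write $f(y)=\sum_{t\in T}f_ty^t$ with all $f_t\ne0$. If $|T|\le w$, then $\sum_{t\in T}f_t(\alpha^t)^\ell=0$ for $0\le\ell<|T|$. The elements $\alpha^t$, $t\in T$, are distinct, so this Vandermonde system has only the zero solution, a contradiction.
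\end{proof}

\section{Constructions}
We first describe the multiples of a binomial, and then deduce Theorem \ref{thm:main}.

\subsection{A general result}
\begin{lemma}\label{lem:binomial}
Let $n=(r+1)m$ and $\alpha\in\F_q^*$. Let $c(x)\in\F_q[x]$ be a multiple of $x^m-\alpha$ of degree less than $n$. Then
\begin{equation}\label{eq:local}
c_i+\alpha c_{i+m}+\alpha^2c_{i+2m}+\dots+\alpha^rc_{i+rm}=0\qquad(0\le i<m).
\end{equation}
If moreover $c(x)$ has weight $1$, $2$ or $3$, then $c(x)=x^if(x^m)$ for some $i$ and some $f(y)\in\F_q[y]$ with $\deg f\le r$ and $f(\alpha)=0$.
\end{lemma}
\begin{proof}
Modulo $x^m-\alpha$ we have $x^{i+tm}\equiv\alpha^tx^i$. So the left side of \eqref{eq:local} is the coefficient of $x^i$ in the remainder of $c(x)$, and this remainder is zero.

A sum with exactly one nonzero term does not vanish. Hence, by \eqref{eq:local}, a residue class modulo $m$ that meets the support of $c(x)$ meets it at least twice. A support of size at most $3$ therefore lies in a single class, say that of $i$ with $0\le i<m$. Take $f(y)=\sum_{t=0}^rc_{i+tm}y^t$. Then $c(x)=x^if(x^m)$, and \eqref{eq:local} says that $f(\alpha)=0$.
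\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}
\begin{proof}
Put $d=3$ in part (i) and $d=4$ in part (ii), so that $d-1\le r$. Since $r+1$ divides $q-1$, there is $\alpha\in\F_q^*$ of order $r+1$. In part (ii), the gcd condition gives an integer $a$ with $am\equiv2\pmod{r+1}$, and then $\gamma=\alpha^a$ satisfies $\gamma^m=\alpha^2$. Define
\[
g(x)=\begin{cases}(x-1)(x^m-\alpha)&\text{if }d=3,\\ (x-1)(x^m-\alpha)(x-\gamma)&\text{if }d=4,\end{cases}
\qquad\qquad G(x)=\prod_{\ell=0}^{d-2}(x^m-\alpha^\ell).
\]
Now $x-1$ divides $x^m-1$, and for $d=4$ also $x-\gamma$ divides $x^m-\alpha^2$. Thus
\[
g(x)\ \Big|\ G(x)\ \Big|\ \prod_{\ell=0}^{r}(x^m-\alpha^\ell)=x^n-1.
\]
Hence $C=\langle g\rangle$ is a cyclic code of dimension $k=n-m-(d-2)$. Every position occurs in one of the checks \eqref{eq:local}, so $C$ has locality $r$.

The polynomial $G(x)$ has degree $(d-1)m<n$, so it is a nonzero codeword. Being a polynomial of degree $d-1$ in $x^m$, it has weight at most $d$. Suppose that some nonzero $c(x)\in C$ had weight at most $d-1\le3$. By Lemma \ref{lem:binomial}, $c(x)=x^if(x^m)$ with $\deg f\le r$ and $f(\alpha)=0$. Furthermore,
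\[
f(1)=c(1)=0\qquad\text{and, if $d=4$,}\qquad f(\alpha^2)=\gamma^{-i}c(\gamma)=0.
\]
So $f$ vanishes at $1,\alpha,\dots,\alpha^{d-2}$. Since $f$ has the same weight as $c$, this contradicts Lemma \ref{lem:vdm}. The minimum distance of $C$ is therefore exactly $d$.

Finally, $k=rm-(d-2)$ with $0<d-2<r$. This gives $\lceil k/r\rceil=m$ and $n-k-\lceil k/r\rceil+2=d$, so $C$ is optimal.
\end{proof}

\subsection{More lengths for distance $4$}
The above proof does not use $\gcd(n,q)=1$, so this assumption can be dropped from both parts of Theorem \ref{thm:main}. Also, the condition on $\gcd(m,r+1)$ serves only to supply an $m$th root of $\alpha^2$ in $\F_q$. This gives the following by-product.

\begin{theorem}\label{thm:more}
Let $r\ge3$, let $r+1$ divide $\gcd(n,q-1)$, and put $m=\frac n{r+1}$. If $\gcd(m,q-1)$ divides $\frac{2(q-1)}{r+1}$, then an optimal cyclic $[n,n-m-2,4]$ code with locality $r$ exists over $\F_q$.
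\end{theorem}
\begin{proof}
Let $\alpha\in\F_q^*$ have order $r+1$ and put $e=\gcd(m,q-1)$. The $m$th powers in $\F_q^*$ are the solutions of $z^{(q-1)/e}=1$. By assumption $r+1$ divides $2(q-1)/e$, so $\alpha^2$ is such a solution. Choose $\gamma\in\F_q^*$ with $\gamma^m=\alpha^2$. The proof in Section \ref{subsec:proof} applies unchanged with this $\gamma$.
\end{proof}

\begin{ex}
Let $q=17$, $r=3$ and $n=4m$. Theorem \ref{thm:main}(ii) requires $4\nmid m$ and $17\nmid m$, while Theorem \ref{thm:more} requires only $16\nmid m$. More generally, if $r\ge3$ and $r+1$ divides $q-1$, then Theorem \ref{thm:more} covers the length $n=2(q-1)$, which is treated separately in \cite{LXY19}.
\end{ex}

\end{document}
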